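\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title{Values of $p$-adic forms and their ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a form of degree $d$ in $n$ variables over $\Q_p$ with no nontrivial zero. For all primes $p$ outside a finite set that depends only on $d$, we prove that $F$ represents a proportion at least $n/d^2$ of the classes modulo $d$th powers. This sharpens the Ax--Kochen theorem and gives an analogue, in every degree, of Kneser's lemma on quadratic forms. For the same primes, we deduce that the ratios of the values of a nonsingular form are dense in $\Q_p$ as soon as $n>d\lfloor d/2\rfloor$. Both bounds are best possible. For cubic forms, both hold at every prime.
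\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a form of degree $d\geq 2$ in $n$ variables over a field $K$. Since $F(cx)=c^dF(x)$, the nonzero values of $F$ fill out complete classes of the group $G=K^\times/(K^{\times})^d$. Let $D(F)\subseteq G$ be the set of these classes and, when $G$ is finite, let
\[
\delta(F)=|D(F)|/|G|.
\]
We call $F$ \emph{anisotropic} if its only zero in $K^n$ is the origin. How small can $D(F)$ be if $n$ is large?

For quadratic forms there is a classical answer. By Kneser's lemma, an anisotropic quadratic form in $n$ variables over a nonreal field represents at least $n$ square classes \cite[Ch.~XI, \S6]{Lam}. Kneser's argument splits off one variable at a time. It carries over to diagonal forms of higher degree (see \cite{Pumplun}), but a general form has no such splitting. For general forms over $\Q_p$, the fundamental result is the theorem of Ax and Kochen \cite{AK}: if $p$ is large in terms of $d$, then an anisotropic form has $n\leq d^2$, as Artin had conjectured. We prove the stronger inequality
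\begin{equation}\label{eq:Main}
n\leq d^2\,\delta(F).
\end{equation}

One reason to want \eqref{eq:Main} is the following counterpart of Artin's problem. The \emph{ratio set} of $F$ is
\[
R(F)=\{F(x)/F(y): x,y\in\Z^n,\ F(y)\neq0\}.
\]
How many variables force $R(F)$ to be dense in $\Q_p$? More precisely, the problem is to find the largest number $r(d,p)$ of variables in a nonsingular integral form of degree $d$ whose ratio set is not dense in $\Q_p$.

Donnay, Garcia, and Rouse \cite{DGR} showed that $r(2,p)=2$, and Miska \cite{Miska} gave a second proof by counting square classes. Antony and Barman \cite{AB} proved density for nondegenerate cubic forms in at least ten variables, so $r(3,p)\leq 9$. Antony, Barman, and Miska \cite{ABM} studied diagonal forms; for diagonal cubics and $p\neq3$, they showed that seven variables suffice. Antony, Barman, Gajovi\'c, and \v{S}irola \cite{ABGS} obtained density at all but finitely many primes for wide classes of forms, with an exceptional set that depends on the form. To our knowledge, $r(d,p)$ had not been determined for any $d\geq3$. We show that
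\begin{equation}\label{eq:Threshold}
r(d,p)=d\lfloor d/2\rfloor
\end{equation}
for each $d$ and all but finitely many $p$.

Section \ref{Section:Preliminaries} contains four lemmas. The last is a version of Chevalley's theorem in which an equation uses up fewer variables if its polynomial takes values in few power classes. Inequality \eqref{eq:Main} is stated as Theorem \ref{Theorem:Classes} in Section \ref{Section:Classes}, where we also exhibit several cases of equality. We derive \eqref{eq:Threshold} in Section \ref{Section:Ratios}, in a form that also applies to singular forms.

Cubic forms are the subject of Section \ref{Section:Cubic}. For these, \eqref{eq:Main} and \eqref{eq:Threshold} hold at every prime, so the ten variables of \cite{AB} may be replaced by four. Section \ref{Section:Exceptional} shows that exceptional primes do occur in higher degree, beginning with $d=4$. We do not determine the full set of exceptional primes for any $d\geq 4$. The proof of Theorem \ref{Theorem:Classes} occupies Section \ref{Section:Proof}.

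\section{Preliminaries}\label{Section:Preliminaries}

Throughout, $K$ is $\Q_p$ or a Laurent series field $\F_q((t))$, with normalized valuation $\nu$. For $x\in K^n$ we put $\nu(x)=\min_i\nu(x_i)$, and we call $x$ \emph{primitive} if $\nu(x)=0$. For $K=\Q_p$, the group $G$ is finite and each class is an open subset of $\Q_p^\times$.

Suppose that the residue field $\F_q$ of $K$ has characteristic prime to $d$. Let $g=\gcd(d,q-1)$, let $\mu_g\subseteq\F_q^\times$ be the group of $g$th roots of unity, and let $\pi$ be $p$ or $t$, as appropriate. By Hensel's lemma, a unit $a$ is a $d$th power if and only if its residue $\bar a$ is. Hence
\begin{equation}\label{eq:Group}
G\longrightarrow \Z/d\Z\times\mu_g,\qquad
\pi^ja\longmapsto\big(j\bmod d,\ \bar a^{(q-1)/g}\big),
\end{equation}
is an isomorphism. In particular, $|G|=dg$.

For a form $F$ over $\Q_p$, let $h(F)$ be the codimension in affine $n$-space of the algebraic set on which all partial derivatives of $F$ vanish. Thus $F$ is \emph{nonsingular} precisely when $h(F)=n$.

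The first three lemmas are standard. For $d=2$, the first two are the starting point of \cite{Miska}.

\begin{lemma}\label{Lemma:Criterion}
Let $F$ be a form over $\Q_p$. Then $R(F)$ is dense in $\Q_p$ if and only if $D(F)\cap\lambda D(F)\neq\varnothing$ for every $\lambda\in G$.
\end{lemma}

\begin{proof}
A dense set meets every class, since the classes are open. This gives one implication. For the other, let $a\in\Q_p^\times$. By hypothesis, $a=c^dF(x)/F(y)=F(cx)/F(y)$ for some $c\in\Q_p^\times$ and $x,y\in\Q_p^n$. Multiply $cx$ and $y$ by the same large power of $p$ to move them into $\Z_p^n$, and then approximate them by vectors in $\Z^n$. This places $a$ in the closure of $R(F)$.
\end{proof}

\begin{lemma}\label{Lemma:Zero}
If a form $F$ over $\Q_p$ has a nonsingular zero in $\Q_p^n$, then $D(F)=G$.
\end{lemma}

\begin{proof}
By Hensel's lemma, the values of $F$ near such a zero cover a neighborhood of $0$. Every class meets this neighborhood.
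\end{proof}

\begin{lemma}\label{Lemma:Compact}
Let $F$ be an anisotropic form over $K$ whose coefficients lie in the valuation ring.
\begin{enumerate}
\item There is an integer $c\geq0$ such that $\nu(F(x))\leq d\nu(x)+c$ for all nonzero $x\in K^n$.
\item If $K=\Q_p$, then there is a nonsingular form $F'$ with coefficients in $\Z$, of the same degree and in the same variables, that is anisotropic over $\Q_p$ and has $D(F')=D(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\noindent(a) The continuous function $\nu(F(x))$ is bounded on the compact set of primitive vectors. Now use homogeneity.
\medskip

\noindent(b) Choose $s\geq1$ so that $1+p^s\Z_p$ consists of $d$th powers. The integral forms congruent to $F$ modulo $p^{c+s}$ are Zariski dense in the space of forms of degree $d$, so one of them, say $F'$, is nonsingular. For every primitive $x$ we have $F'(x)/F(x)\in1+p^s\Z_p$ by (a).
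\end{proof}

The next lemma adapts Chevalley's argument \cite{Chevalley}. His theorem is the case in which every $U_j$ is all of $\mu_g$. It will be important that $f_j$ is restricted only at points where the preceding polynomials vanish.

\begin{lemma}\label{Lemma:Chevalley}
Let $g\mid q-1$, and let $f_0,\ldots,f_{m-1}\in\F_q[y_1,\ldots,y_N]$ be polynomials of degree at most $d$ whose set of common zeros in $\F_q^N$ is $\{0\}$. Let $U_0,\ldots,U_{m-1}$ be subsets of $\mu_g$ such that, for each $y\in\F_q^N\setminus\{0\}$, the least index $j$ with $f_j(y)\neq0$ satisfies $f_j(y)^{(q-1)/g}\in U_j$. Then
\[
N\leq\frac dg\sum_{j=0}^{m-1}|U_j|.
\]
\end{lemma}

\begin{proof}
The polynomial
\[
P=\prod_{j=0}^{m-1}\ \prod_{\zeta\in U_j}\Big(1-\zeta^{-1}f_j^{(q-1)/g}\Big)
\]
equals $1$ at the origin. At any other $y\in\F_q^N$, one of the factors attached to the least $j$ with $f_j(y)\neq0$ vanishes. Therefore $\sum_{y\in\F_q^N}P(y)=1$.

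A monomial in which some variable has exponent less than $q-1$ sums to zero over $\F_q^N$. It follows that
\[
N(q-1)\leq\deg P\leq \frac{d(q-1)}g\sum_{j=0}^{m-1}|U_j|.\qedhere
\]
\end{proof}

\section{Classes represented by a form}\label{Section:Classes}

Here is our main result. Its proof is given in Section \ref{Section:Proof} and uses nothing from the intervening sections.

\begin{theorem}\label{Theorem:Classes}
For each $d\geq2$ there is a number $p_0(d)>d$ with the following property. Let $p\geq p_0(d)$ be prime, and let $F$ be a form of degree $d$ in $n$ variables over $\Q_p$.
\begin{enumerate}
\item If $F$ is anisotropic, then $\delta(F)\geq n/d^2$.
\item In general, $\delta(F)\geq\min\{1,\,h(F)/d^2\}$.
\end{enumerate}
\end{theorem}

By \eqref{eq:Group}, part (a) says that $F$ represents at least $n\gcd(d,p-1)/d$ classes. When $p\equiv1\pmod d$, this is exactly the conclusion of Kneser's lemma.

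\begin{corollary}\label{Corollary:Kneser}
If $p\geq p_0(d)$ and $p\equiv1\pmod d$, then every anisotropic form of degree $d$ in $n$ variables over $\Q_p$ represents at least $n$ classes modulo $d$th powers.
\end{corollary}

Equality holds in Theorem \ref{Theorem:Classes}(a) for forms of several different kinds. By Lemma \ref{Lemma:Compact}(b), each example below can be replaced by a nonsingular integral form that represents the same classes.

\begin{example}\label{Example:Norm}
Let $p$ be any prime, and let $\mathcal N$ be the norm form of the unramified extension of $\Q_p$ of degree $d$, taken with respect to an integral basis. It is anisotropic, and its nonzero values are the elements whose valuation is divisible by $d$. For $1\leq k\leq d$, put
\[
F_k=\mathcal N(x^{(0)})+p\,\mathcal N(x^{(1)})+\cdots+p^{k-1}\mathcal N(x^{(k-1)}),
\]
where the $x^{(i)}$ are disjoint blocks of $d$ variables. The nonzero summands have distinct valuations. Hence $F_k$ is anisotropic, and it represents exactly the classes of valuation $0,1,\ldots,k-1$ modulo $d$. We have $n=dk$ and $\delta(F_k)=k/d=n/d^2$.
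\end{example}

\begin{example}
Let $p\equiv1\pmod d$ and $n\leq d$. The anisotropic form $x_1^d+px_2^d+\cdots+p^{n-1}x_n^d$ represents only the classes of $1,p,\ldots,p^{n-1}$. This is the number allowed by Corollary \ref{Corollary:Kneser}.
\end{example}

\begin{example}
Let $e\mid d$ and $p\equiv1\pmod e$. The construction of Example \ref{Example:Norm} gives an anisotropic form $H$ of degree $d/e$ in $n=(d/e)^2$ variables that takes every value in $\Q_p$. The nonzero values of $H^e$ are the $e$th powers, so $\delta(H^e)=1/e^2=n/d^2$.
\end{example}

\section{Ratio sets}\label{Section:Ratios}

We can now establish \eqref{eq:Threshold}. The lower bound uses the observation of \cite[Lem.~2.1]{GHL} that a dense subset of $\Q_p$ attains every valuation.

\begin{theorem}\label{Theorem:Ratios}
Let $d\geq2$.
\begin{enumerate}
\item Let $p\geq p_0(d)$, and let $F$ be a form of degree $d$ over $\Q_p$. If $h(F)>d\lfloor d/2\rfloor$, then $R(F)$ is dense in $\Q_p$. The same is true if $F$ is anisotropic and has more than $d\lfloor d/2\rfloor$ variables.
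\item For every prime $p$, there is a nonsingular integral form of degree $d$ in $d\lfloor d/2\rfloor$ variables whose ratio set is not dense in $\Q_p$.
\end{enumerate}
In particular, $r(d,p)=d\lfloor d/2\rfloor$ for all $p\geq p_0(d)$.
\end{theorem}

\begin{proof}
\noindent(a) We first show, for an arbitrary prime $p$, that
\begin{equation}\label{eq:Half}
\text{if $R(F)$ is not dense in $\Q_p$, then}\quad \delta(F)\leq\frac{\lfloor d/2\rfloor}{d}.
\end{equation}
Lemma \ref{Lemma:Criterion} supplies a $\lambda\in G$ with $D(F)\cap\lambda D(F)=\varnothing$. The order $e$ of $\lambda$ divides $d$. Multiplication by $\lambda$ splits $G$ into cycles of length $e$, and $D(F)$ contains no two consecutive members of a cycle. It therefore contains at most $\lfloor e/2\rfloor$ members of each, so $\delta(F)\leq\lfloor e/2\rfloor/e$. Since $(d/e)\lfloor e/2\rfloor$ is an integer not exceeding $d/2$, we obtain \eqref{eq:Half}.

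Under either hypothesis in (a), Theorem \ref{Theorem:Classes} gives $\delta(F)>\lfloor d/2\rfloor/d$. Hence $R(F)$ is dense.
\medskip

\noindent(b) Put $k=\lfloor d/2\rfloor$, and let $F$ be obtained from the form $F_k$ of Example \ref{Example:Norm} by Lemma \ref{Lemma:Compact}(b). The valuation of a nonzero element of $R(F)$ is congruent modulo $d$ to an integer $i$ with $|i|\leq k-1$. For such $i$ we have $0<k-i\leq2k-1<d$. Thus no element of $R(F)$ has valuation $k$.
\end{proof}

\begin{remark}
Applying the Ax--Kochen theorem directly to the forms $F(x)-aF(y)$ gives $r(d,p)\leq d^2/2$ for large $p$. This already suffices when $d$ is even. When $d$ is odd, it leaves undecided every $n$ with $d(d-1)/2<n\leq(d^2-1)/2$. Theorem \ref{Theorem:Classes} is what closes this gap.
\end{remark}

\section{Cubic forms}\label{Section:Cubic}

In degree three we can argue directly in $\Q_p$, and no prime has to be excluded. We use the filtration of an anisotropic cubic form introduced by Springer \cite{Springer}, and we include the short construction. A form over $\Q_p$ is \emph{nondegenerate} if its partial derivatives are linearly independent, or equivalently, if no invertible linear substitution removes a variable from it. For an integral form, this condition does not depend on $p$.

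\begin{theorem}\label{Theorem:Cubic}
Let $p$ be any prime, and let $F$ be a cubic form in $n$ variables over $\Q_p$.
\begin{enumerate}
\item If $F$ is anisotropic, then $\delta(F)\geq n/9$.
\item If $F$ is nondegenerate and $n\geq4$, then $R(F)$ is dense in $\Q_p$.
\end{enumerate}
In particular, $r(3,p)=3$ for every $p$.
\end{theorem}

\begin{proof}
\noindent(a) After scaling $F$, we may assume that its coefficients lie in $\Z_p$. If $x,y\in\Q_p^n$ are linearly independent, then the cubic polynomial
\[
F(x+Ty)=F(x)+a_1T+a_2T^2+F(y)T^3
\]
has no root in $\Q_p$, so it is irreducible. Its Newton polygon is a single segment, whence
\begin{equation}\label{eq:Newton}
\min\{\nu(a_1),\nu(a_2)\}\geq\min\{\nu(F(x)),\nu(F(y))\}.
\end{equation}
It follows that
\[
\Lambda_i=\{x\in\Q_p^n:\nu(F(x))\geq i\}
\]
is a $\Z_p$-module for each $i$. It is open, and it is bounded by Lemma \ref{Lemma:Compact}(a), so it is a lattice of rank $n$. Since $\Lambda_{i+3}=p\Lambda_i$, the quotients $\Lambda_i/\Lambda_{i+1}$ are $\F_p$-vector spaces, and their dimensions $n_i$ satisfy
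\begin{equation}\label{eq:Sum}
n_0+n_1+n_2=n.
\end{equation}

Fix $i\in\{0,1,2\}$, lift a basis of $\Lambda_i/\Lambda_{i+1}$ to vectors $e_1,\ldots,e_{n_i}\in\Lambda_i$, and put
\[
H_i(y)=p^{-i}F(y_1e_1+\cdots+y_{n_i}e_{n_i}).
\]
The $e_j$ are linearly independent over $\Q_p$, because a primitive relation among them would survive in $\Lambda_i/\Lambda_{i+1}$. By \eqref{eq:Newton}, the monomials of $H_i$ that involve at most two variables have coefficients in $\Z_p$. So does each monomial $y_jy_ky_l$ with distinct indices, since $p^{-i}F(e_j+e_k+e_l)\in\Z_p$. Moreover, $H_i(y)$ is a unit for every primitive $y$. Thus the reduction $\overline H_i$ is an anisotropic cubic form over $\F_p$ in $n_i$ variables.

Let $c_i$ be the number of classes in $D(F)$ whose valuation is $i$ modulo $3$. There are two cases.
\medskip

\noindent(a1) Let $p\neq3$ and $g=\gcd(3,p-1)$, so that $|G|=3g$. Lemma \ref{Lemma:Chevalley}, applied to the single polynomial $\overline H_i$, and \eqref{eq:Group} give $n_i\leq3c_i/g$. By \eqref{eq:Sum}, we have $n\leq3|D(F)|/g=9\delta(F)$.
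\medskip

\noindent(a2) Let $p=3$. The cubes have index three in $\Z_3^\times$, so $|G|=9$ and it is enough to show that $n_i\leq c_i$. This is clear if $n_i\leq1$. Suppose that $n_i\geq2$. Then $\overline H_i$ is not the cube of a linear form, since it is anisotropic. Hence one of its partial derivatives is a nonzero quadratic form over $\F_3$. This derivative is nonzero at some $y\in\F_3^{n_i}\setminus\{0\}$, and $\overline H_i(y)\neq0$. By Hensel's lemma, $H_i$ represents every unit with residue $\overline H_i(y)$. Replacing $y$ by $-y$ shows that it represents all units. Thus $c_i=3$, while $n_i\leq3$ by Chevalley's theorem.
\medskip

\noindent(b) If $F$ is anisotropic, then $\delta(F)\geq4/9>1/3$, and \eqref{eq:Half} shows that $R(F)$ is dense. Otherwise, by Lemmas \ref{Lemma:Criterion} and \ref{Lemma:Zero}, it suffices to find a nonsingular zero. Suppose that $F$ has a nontrivial singular zero, and move it to $(1,0,\ldots,0)$. Then
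\[
F=x_1Q(x_2,\ldots,x_n)+C(x_2,\ldots,x_n),
\]
and $Q\neq0$ because $F$ is nondegenerate. Choose $z\in\Q_p^{n-1}$ with $Q(z)\neq0$. The point $(-C(z)/Q(z),z)$ is a zero of $F$ at which $\partial F/\partial x_1\neq0$.

The last assertion follows from (b) and Theorem \ref{Theorem:Ratios}(b).
\end{proof}

\section{Exceptional primes}\label{Section:Exceptional}

Any counterexample to Artin's conjecture violates \eqref{eq:Main}, so the restriction on $p$ in Theorem \ref{Theorem:Classes} cannot be dropped. The same is true of Theorem \ref{Theorem:Ratios}, already for quartic forms.

\begin{example}
Terjanian's counterexample \cite{Terjanian} is built from the form
\[
T(x,y,z)=x^4+y^4+z^4-x^2y^2-y^2z^2-z^2x^2-xyz(x+y+z).
\]
Separating cases by the number of odd coordinates shows that $T\equiv1\pmod4$ at every primitive vector of $\Z_2^3$. At the other vectors of $\Z_2^3$ we have $T\equiv0\pmod{16}$. Let $F$ be the sum of three copies of $T$ in disjoint variables. At a primitive vector, $F$ is congruent to $1$, $2$, or $3$ modulo $4$. Thus $F$ is anisotropic, its nonzero values have valuation $0$ or $1$ modulo $4$, and no ratio has valuation $2$. Lemma \ref{Lemma:Compact}(b) now gives $r(4,2)\geq9$, whereas $r(4,p)=8$ for large $p$.
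\end{example}

At a fixed prime, \eqref{eq:Threshold} does not even give the right order of magnitude.

\begin{theorem}
For each prime $p$, the function $d\mapsto r(d,p)$ is not bounded by any polynomial.
\end{theorem}

\begin{proof}
Fix $k\geq1$. By a theorem of Lewis and Montgomery \cite{LM}, there are arbitrarily large $e$ for which some form $H$ of degree $e$ over $\Z_p$, in more than $e^k$ variables, is anisotropic. The form $H^2$ is anisotropic of degree $2e$, and all its nonzero values have even valuation. Lemma \ref{Lemma:Compact}(b) provides a nonsingular integral form with the same nonzero values in $\Q_p$. Its ratio set is not dense, so $r(2e,p)>e^k$.
\end{proof}

Two questions remain open.

\begin{problem}
For which primes $p$ is $r(4,p)=8$? For which is $r(5,p)=10$?
\end{problem}

\begin{problem}
Does Corollary \ref{Corollary:Kneser} hold for every prime $p\equiv1\pmod d$?
\end{problem}

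\section{Proof of Theorem \ref{Theorem:Classes}}\label{Section:Proof}

We first prove (a) over $\F_q((t))$ for every prime power $q$ coprime to $d$, and then pass to $\Q_p$. The expansion in Step 1 is the device used by Lang \cite{Lang} to bound the number of variables in an anisotropic form over such a field.
\medskip

\noindent\textbf{Step 1}: Let $\gcd(q,d)=1$, and let $F$ be an anisotropic form of degree $d$ in $n$ variables over $\F_q((t))$. Multiplying $F$ by a power of $t$ translates $D(F)$, so we may assume that its coefficients lie in $\F_q[[t]]$. Let $c$ be as in Lemma \ref{Lemma:Compact}(a).

Fix $s\geq1$. To a point $y=(y^{(0)},\ldots,y^{(s-1)})\in(\F_q^n)^s$ associate the vector
\[
x(y)=y^{(0)}+y^{(1)}t+\cdots+y^{(s-1)}t^{s-1},
\]
and expand
\[
F(x(y))=\sum_{j\geq0}f_j(y)\,t^j.
\]
Each $f_j$ is a homogeneous polynomial of degree $d$ over $\F_q$, possibly zero, in $N=ns$ variables. Put $m=d(s+c)$. If $y\neq0$, then $\nu(x(y))\leq s-1$, so
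\[
\nu\big(F(x(y))\big)\leq d(s-1)+c<m.
\]
Thus the origin is the only common zero of $f_0,\ldots,f_{m-1}$ in $\F_q^N$.
\medskip

\noindent\textbf{Step 2}: Let $g=\gcd(d,q-1)$, and regard $D(F)$ as a subset of $\Z/d\Z\times\mu_g$ by means of \eqref{eq:Group}. Define
\[
U_j=\{\zeta\in\mu_g:(j\bmod d,\ \zeta)\in D(F)\}.
\]
If $y\neq0$ and $j$ is the least index with $f_j(y)\neq0$, then the value $F(x(y))$ has leading term $f_j(y)t^j$. Its class is
\[
\big(j\bmod d,\ f_j(y)^{(q-1)/g}\big),
\]
so $f_j(y)^{(q-1)/g}\in U_j$. The hypotheses of Lemma \ref{Lemma:Chevalley} are therefore satisfied.

The indices $0\leq j<m$ run through each residue modulo $d$ exactly $s+c$ times. Hence
\[
ns\leq\frac dg\sum_{j=0}^{m-1}|U_j|=\frac dg\,(s+c)\,|D(F)|=(s+c)\,d^2\,\delta(F),
\]
where we used $|G|=dg$. Since $c$ does not depend on $s$, we may divide by $s$ and let $s\to\infty$ to get
\begin{equation}\label{eq:Laurent}
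n\leq d^2\,\delta(F).
\end{equation}

\noindent\textbf{Step 3}: We use the transfer principle of Ax and Kochen \cite{AK}: given a first-order sentence in the language of rings, for all but finitely many primes $p$ it holds in $\Q_p$ if and only if it holds in $\F_p((t))$.

Fix $d$. For positive integers $n,a,b$, let $\Phi(n,a,b)$ be the following assertion about a field $K$.
\begin{quote}
If $K^\times/(K^\times)^d$ has exactly $b$ elements, then there is no anisotropic form of degree $d$ in $n$ variables over $K$ whose nonzero values lie in at most $a$ classes.
\end{quote}
This is a first-order sentence. Indeed, a form is specified by a fixed number of coefficients, and the condition on its values says that there are $\lambda_1,\ldots,\lambda_a\in K^\times$ such that each value equals $\lambda_iz^d$ for some $i$ and some $z\in K$. The condition on the order of $K^\times/(K^\times)^d$ is expressed similarly, by listing $b$ inequivalent representatives.

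Let $\Phi$ be the conjunction of the finitely many sentences $\Phi(n,a,b)$ for which
\[
1\leq n\leq d^2+1,\qquad 1\leq a\leq b\leq d^2,\qquad \frac ab<\frac n{d^2}.
\]
By \eqref{eq:Laurent}, $\Phi$ holds in $\F_p((t))$ whenever $p\nmid d$. Consequently, there is a $p_0(d)>d$ such that $\Phi$ holds in $\Q_p$ for all $p\geq p_0(d)$.

For these primes, $|G|\leq d^2$ by \eqref{eq:Group}. Taking $a=|D(F)|$ and $b=|G|$ proves (a) for $n\leq d^2+1$. Since $\delta(F)\leq1$, there is then no anisotropic form in $d^2+1$ variables. Setting variables equal to zero shows that there is none in more variables either. This proves (a) for all $n$.
\medskip

\noindent\textbf{Step 4}: Let $p\geq p_0(d)$, and let $F$ be any form of degree $d$ over $\Q_p$. The common zeros of its partial derivatives form a cone of codimension $h(F)$. Because $\Q_p$ is infinite, some linear subspace $W\subseteq\Q_p^n$ of dimension $h(F)$ meets this cone only at the origin.

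If $F$ has a nontrivial zero in $W$, then that zero is nonsingular, and $\delta(F)=1$ by Lemma \ref{Lemma:Zero}. Otherwise the restriction $F|_W$ is anisotropic, and (a) gives
\[
\delta(F)\geq\delta(F|_W)\geq h(F)/d^2.
\]
This proves (b). \qed

\begin{remark}
The restriction to large primes enters only in Step 3. Cohen's decision procedure \cite{Cohen} makes the transfer principle effective, so an admissible $p_0(d)$ can be computed in principle. We have not attempted to estimate it.
\end{remark}

\end{document}
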